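\documentclass[a4paper,leqno]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\T{{\mathbf T}}
\def\1{{\mathbf 1}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Absence and abundance of rotating points]{Absence and abundance
of rotating points for the NLS scattering operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the scattering operator of the nonlinear Schr\"odinger
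equation with a power nonlinearity has no nontrivial fixed, rotating
or periodic point unless the power is mass-critical. This answers a
question of Carles and Maierhofer. Above the critical power, the
result holds in the energy space, with no decay assumption. At the
critical power, in every dimension and for every angle, there are at
least $\exp(M^c)$ rotating points of mass at most $M$, for large $M$.
They are distinct modulo the symmetries of the equation, and none of
them comes from a standing wave. Both results hold for focusing and
defocusing nonlinearities.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:nls}
 i\d_tu+\frac12\Delta u=\kappa F(u),\quad F(z)=|z|^{2\sigma}z,\quad
 (t,x)\in\R\times\R^d,
\end{equation}
where $d\ge1$, and $\kappa=1$ (defocusing case) or $\kappa=-1$
(focusing case). Let $U_0(t)=e^{i\frac t2\Delta}$ and
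$\Sigma=\{f\in H^1;\ xf\in L^2\}$. A solution $u\in C(\R;\Sigma)$
\emph{scatters in $\Sigma$} if $U_0(-t)u(t)$ has limits $u_\pm$ in
$\Sigma$ as $t\to\pm\infty$. The scattering operator is the map
$S:u_-\mapsto u_+$. For $\kappa=1$, it is defined on the whole of
$\Sigma$ when
\begin{equation}\label{eq:strauss}
 \frac{2-d+\sqrt{d^2+12d+4}}{4d}\le\sigma<\frac2{(d-2)_+};
\end{equation}
see \cite{GV79,Caz}. A \emph{rotating point} of angle $\theta$ is a
function $u_-\ne0$ such that $S(u_-)=e^{i\theta}u_-$.

Carles \cite{Ca} proved that in the conformal case $\sigma=2/d$, there
are infinitely many rotating points of each angle. The corresponding
solutions are
\begin{equation}\label{eq:lens}
 u(t,x)=\frac1{(1+t^2)^{d/4}}\,e^{i\frac t{1+t^2}\frac{|x|^2}2}\,
 v\Big(\arctan t,\frac x{\sqrt{1+t^2}}\Big),
\end{equation}
where $v=e^{-i\nu t}\psi(x)$, $\psi\in\Sigma$, is a standing wave of
\begin{equation}\label{eq:harmo}
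 i\d_tv=Hv+\kappa|v|^{4/d}v,\qquad H=-\frac12\Delta+\frac{|x|^2}2.
\end{equation}
As in \cite{KW}, we call such solutions $u$ \emph{self-similar}. The
construction breaks down for other powers. Carles and Maierhofer
\cite[\S2.3]{CM} ask whether rotating points exist nevertheless, and
their numerical simulations lead them to expect a negative answer. Our
first result confirms this, and rules out periodic points too.
Throughout the paper,
\[
 p=2+\frac4d,\qquad q=p',\qquad
 \gamma=\frac1q-\frac1p=\frac2{d+2}.
\]

\begin{theorem}\label{theo:rigid}
Let $d\ge1$, $\kappa=\pm1$, $\sigma\ne2/d$, $\theta\in\R$ and $n\ge1$.
Let $u^1,\dots,u^n$ solve \eqref{eq:nls}, and assume one of the
following:
\begin{itemize}
\item[(a)] $1/d<\sigma<2/(d-2)_+$, and each $u^l$ scatters in $\Sigma$;
\item[(b)] $\sigma>2/d$, and each $u^l$ belongs to $C(\R;H^1)$ and to
$(L^p\cap L^{\sigma(d+2)})(\R^{1+d})$.
\end{itemize}
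If $u^l_+=u^{l+1}_-$ for $l<n$, and $u^n_+=e^{i\theta}u^1_-$, then
$u^1=\dots=u^n=0$.
\end{theorem}

Condition (b) is the usual space-time bound which characterizes
scattering in $H^1$. It holds for all $H^1$ data in the defocusing
case, for $\sigma>2/d$ energy-subcritical \cite{GV85,Na} or
energy-critical \cite{CKSTT,RV,Vi}. Together with \cite{Ca}, we obtain:

\begin{corollary}
Let $\kappa=1$, $\theta\in\R$ and $n\ge1$. In the range
\eqref{eq:strauss}, the equation $S^n(u_-)=e^{i\theta}u_-$ has a
nonzero solution in $\Sigma$ if and only if $\sigma=2/d$. It has no
nonzero solution in $H^1$ if $\sigma>2/d$ and $(d-2)\sigma\le2$.
\end{corollary}

Our second result is that for $\sigma=2/d$, rotating points go far
beyond the self-similar ones. We count them modulo a relation which
absorbs the symmetries.

\begin{definition}\label{def:similar}
Two solutions $u$ and $\tilde u$ are \emph{similar} if, for some times
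$t$ and $\tilde t$, the function $\tilde u(\tilde t)$ or its conjugate
has the form
\[
 \lambda^{d/2}e^{i(\alpha+\xi\cdot x+\beta|x|^2)}u(t,\lambda Ox+x_0),
\]
with $\lambda>0$, $\alpha,\beta\in\R$, $\xi,x_0\in\R^d$ and $O\in O(d)$.
\end{definition}

Any composition of gauge transforms, space-time translations,
isometries, dilations, time reversal, Galilean and pseudo-conformal
transforms maps a solution to a similar one.

\begin{theorem}\label{theo:many}
Let $d\ge1$, $\kappa=\pm1$ and $\sigma=2/d$. There exists $c=c(d)>0$
such that for every $\theta\in[0,2\pi[$ and $M\ge M_0(d,\theta)$,
Equation~\eqref{eq:nls} has at least $\exp(M^c)$ solutions which
scatter in $\Sigma$ and satisfy
\[
 u_+=e^{i\theta}u_-,\qquad 0<\|u_-\|_{L^2}^2\le M.
\]
No two of them are similar, and none is similar to a self-similar
solution.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{Ca}, and the existence part of its
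focusing counterpart. There, one solution is associated to each
admissible frequency $\nu$. Here, we fix $N$ frequencies and associate
a solution to each \emph{subset}, with a mass which is polynomial in
$N$. We do not claim an upper bound for the number of rotating points,
and the constant $c$ is not optimized.
\end{remark}

Theorem~\ref{theo:rigid} is proved in \S\ref{sec:rigid}. In $\Sigma$,
the generator of dilations provides a strict Lyapunov function for
$S$. This function is not defined on $H^1$, where we compare a
solution with its dilates instead. In \S\ref{sec:reduc}, we reduce
Theorem~\ref{theo:many} to a periodic problem for \eqref{eq:harmo}. In
\S\ref{sec:periodic}, we solve such problems when the resolvents at
different frequencies are concentrated in disjoint regions. This
property is established in \S\ref{sec:harmo}, and the proof is
completed in \S\ref{sec:end}. We write $\|\cdot\|_r$ for Lebesgue
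norms, and $\|\cdot\|$ for the operator norm from $L^q$ to $L^p$.

\section{The non-conformal case}\label{sec:rigid}

Set $m=2\sigma+2$.

\subsection{Data in $\Sigma$}
Let $\mathcal D(f)=\IM\int\bar f\,x\cdot\nabla f\,dx$. The next lemma
follows from the classical dilation identity \cite{GV79}. It is a
nonlinear analogue of Lavine's formula for the time delay \cite{La}.

\begin{lemma}\label{lem:lyap}
If $1/d<\sigma<2/(d-2)_+$ and $u$ scatters in $\Sigma$, then
\[
 \mathcal D(u_+)-\mathcal D(u_-)
 =\kappa\,\frac{d\sigma-2}{\sigma+1}\iint_{\R^{1+d}}|u|^m\,dx\,dt.
\]
\end{lemma}
\begin{proof}
The energy $e=\frac12\|\nabla u\|_2^2+\frac\kappa{\sigma+1}\|u\|_m^m$
is conserved, and the virial identity \cite[\S6.5]{Caz} reads
\[
 \frac d{dt}\big(\mathcal D(u(t))-2te\big)
 =\kappa\,\frac{d\sigma-2}{\sigma+1}\|u(t)\|_m^m.
\]
The same identity for the free flow gives
\[
 \mathcal D(u(t))-2te=\mathcal D\big(U_0(-t)u(t)\big)
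 -\frac{2\kappa t}{\sigma+1}\|u(t)\|_m^m.
\]
The Gagliardo--Nirenberg inequality, applied to $e^{-i|x|^2/2t}u(t)$,
yields
$\|u(t)\|_m^m\lesssim|t|^{-d\sigma}\|U_0(-t)u(t)\|_\Sigma^m$. As
$d\sigma>1$, the right hand side tends to $\mathcal D(u_\pm)$.
\end{proof}

Case (a) of Theorem~\ref{theo:rigid} follows by summing over
$u^1,\dots,u^n$, since $\mathcal D(e^{i\theta}f)=\mathcal D(f)$.

\subsection{Data in $H^1$}
Assume (b), and let $u=(u^1,\dots,u^n)$. Nonlinear operations act
componentwise, and integrals include a sum over the components. We
have $u_+=Bu_-$ for a unitary $n\times n$ matrix $B$. By H\"older's
inequality, $F(u)\in L^q(\R^{1+d})$, and $P=\iint|u|^m$ is finite,
because $p\le m\le\sigma(d+2)$. Suppose that $P>0$. For small $s\ne0$,
let
\[
 u_s(t,x)=e^{ds/2}u(e^{2s}t,e^sx),\qquad a=e^{(2-d\sigma)s}.
\]
Then $u_s$ solves \eqref{eq:nls} with $\kappa$ replaced by $a\kappa$,
its asymptotic states are related by the same matrix $B$, and
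$\iint|u_s|^m=P/a$. Set
\[
 w=u_s-u,\qquad Z_s=(|u|+|u_s|)^\sigma,\qquad
 \mathcal E(s)=\iint Z_s^2|w|^2.
\]
We prove that $\mathcal E(s)\gtrsim|s|$, and then that
$\mathcal E(s)=o(|s|)$. The role of $\mathcal E$ is that of the
commutator in the proof of energy conservation for rough Euler flows
\cite{CET}.

\smallbreak\noindent{\bf First step: lower bound.}
The $L^2$ scalar product of $u_s(t)$ and $u(t)$ has the same limit at
$\pm\infty$. By Duhamel's formula and Strichartz estimates, this means
\[
 a\iint F(u_s)\bar u=\iint u_s\overline{F(u)}.
\]
By Taylor's formula,
$\RE F(z)\overline{(z'-z)}=\frac1m(|z'|^m-|z|^m)
+O((|z|+|z'|)^{2\sigma}|z-z'|^2)$. The real parts of the two sides are
therefore
\[
 P+\frac{a-1}mP+O(\mathcal E)\quad\text{and}\quad
 P+\frac{a^{-1}-1}mP+O(\mathcal E).
\]
Since $d\sigma\ne2$, we get $\mathcal E(s)\gtrsim|s|$.

\smallbreak\noindent{\bf Second step: a local estimate.}
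For every $R>0$, as $s\to0$,
\begin{equation}\label{eq:local}
 \iint_{|t|,|x|\le R}|w|^2=o(|s|).
\end{equation}
Indeed,
$\|e^{ds/2}f(e^s\cdot)-f\|_{L^2(|x|\le R)}\le C_R|s|\|f\|_{H^1}$, so
only the dilation in time matters. Let $I_t$ be the interval between
$t$ and $t+h=e^{2s}t$. Strichartz estimates give
\[
 \|u(t+h)-u(t)\|_2^2\lesssim\|(U_0(h)-1)u(t)\|_2^2
 +\|F(u)\|_{L^q(I_t\times\R^d)}^2.
\]
The first term is $o(|s|)$ uniformly for $|t|\le R$, by Plancherel's
formula and the compactness of $u([-R,R])$ in $H^1$. As $q<2$, the
second term is $o(1)\|F(u)\|^q_{L^q(I_t\times\R^d)}$, uniformly for
$|t|\le R$. Its integral in $t$ is $o(|s|)$ by Fubini's theorem.

\smallbreak\noindent{\bf Third step: upper bound.}
We have $i\d_tw+\frac12\Delta w=\kappa G$, where
\[
 G=G_0+(a-1)F(u_s),\qquad G_0=F(u_s)-F(u).
\]
Let $g=\int_\R U_0(-t)G(t)dt$, so that $(B-1)w_-=w_+-w_-=-i\kappa g$.
Diagonalizing $B$, we see that
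$|\int w_-\bar g|\le C_B\|g\|_2^2\lesssim\|G\|_q^2$. Also,
$\|w-U_0(t)w_-\|_p\lesssim\|G\|_q$. Hence
$|\iint w\bar G|\lesssim\|G\|_q^2$. Since $F$ is monotone and $w\to0$
in $L^p$,
\begin{equation}\label{eq:upper}
 \mathcal E(s)\lesssim\RE\iint w\,\overline{G_0}
 \lesssim\|G_0\|_q^2+o(|s|).
\end{equation}
The function $\eta_s=\mathcal E^{-1/2}Z_s|w|$ has norm one in
$L^2(\R^{1+d})$, and $Z_s\to Z_0$ in $L^{d+2}$. By the first two
steps, $\mathcal E^{-1/2}w\to0$ in $L^2_{\rm loc}$. Thus $\eta_s\to0$
locally in measure, hence in $L^q_{\rm loc}$. Approximate $Z_0$ in
$L^{d+2}$ by bounded, compactly supported functions. Since
$\frac1q=\frac12+\frac1{d+2}$, we get $Z_s\eta_s\to0$ in
$L^q(\R^{1+d})$. Finally $|G_0|\lesssim\mathcal E^{1/2}Z_s\eta_s$, so
$\|G_0\|_q^2=o(\mathcal E)$, and \eqref{eq:upper} gives
$\mathcal E(s)=o(|s|)$. This contradiction proves
Theorem~\ref{theo:rigid}.

\section{Reduction of the conformal problem}\label{sec:reduc}

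From now on $\sigma=2/d$, so $F(z)=|z|^{p-2}z$.

\subsection{Lens transform}
We use the following facts from \cite[\S2]{Ca}. If $v\in C(\R;\Sigma)$
solves \eqref{eq:harmo}, then \eqref{eq:lens} solves \eqref{eq:nls},
scatters in $\Sigma$, and
$v(\pm\frac\pi2,x)=e^{\mp id\pi/4}\widehat u_\pm(\pm x)$. Consequently,
$u_+=e^{i\theta}u_-$ as soon as
\begin{equation}\label{eq:per}
 v(t+\pi,x)=e^{i\theta-id\pi/2}v(t,-x).
\end{equation}

\subsection{Telling solutions apart}
We call $v$ \emph{centered} if $\int x|v(t)|^2dx=0$ for all $t$, and
$y(t)=\|xv(t)\|_2^2$ is constant. The center of mass $X$ of a solution
to \eqref{eq:harmo} satisfies $X''=-X$, so standing waves are
centered. The virial identity for \eqref{eq:harmo} reads
\begin{equation}\label{eq:virial}
 y'=2\mathcal D(v),\qquad
 \frac12y''=\|\nabla v\|_2^2+\frac{2d\kappa}{d+2}\|v\|_p^p-y.
\end{equation}
By conservation of energy, $y''+4y$ is constant. So $v$ is centered if
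$|v|$ is even in $x$ and has a time period in $]0,\pi[$.

\begin{lemma}\label{lem:similar}
Let $v,\tilde v\in C(\R;\Sigma)$ be nonzero centered solutions to
\eqref{eq:harmo}, whose images under \eqref{eq:lens} are similar. Then
$\tilde v(t,x)$ or $\overline{\tilde v(-t,x)}$ is equal to
$e^{i\alpha}v(t+t_0,Ox)$, for some $\alpha,t_0\in\R$ and $O\in O(d)$.
\end{lemma}
\begin{proof}
The transformations of Definition~\ref{def:similar} form a group,
which contains \eqref{eq:lens} at each fixed time. So $v$ and
$\tilde v$ are related as in that definition. Both have zero center of
mass, zero momentum and $\mathcal D=0$. This gives in turn $x_0=0$,
$\xi=0$ and $\beta=0$. Both satisfy
$y=\|\nabla v\|_2^2+\frac{2d\kappa}{d+2}\|v\|_p^p$, and the two sides
scale like $\lambda^{-2}$ and $\lambda^2$; hence $\lambda=1$. The
lemma follows from uniqueness for \eqref{eq:harmo}.
\end{proof}

\section{Periodic solutions with prescribed frequencies}
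\label{sec:periodic}

We use the dual action of Clarke and Ekeland \cite{CE}. The kernel of
the linear part is treated by monotonicity, as in \cite{BCN}. Resolvent
estimates are used frequency by frequency, as in \cite{MS}. Critical
points are located through invariant sets of a descending flow, an
idea taken from \cite{LS}.

In this section, all functions and sets are invariant in $x$ under a
fixed compact subgroup of $O(d)$. The circle $\T=\R/2\pi\Z$ has
measure one, and functions on $\T\times\R^d$ are expanded as
$b=\sum_jb_j(x)e^{-ij\tau}$. Let $(f,g)=\RE\int f\bar g$, and
\[
 \Phi(z)=|z|^{p/2-1}z,\qquad d_\Phi(b,b')=\|\Phi(b)-\Phi(b')\|_2,
 \qquad b^*(x)=\sup_\tau|b(\tau,x)|.
\]
We have the elementary inequalities
\begin{equation}\label{eq:mono}
\begin{aligned}
 &|\Phi(z)-\Phi(z')|^2\approx(|z|+|z'|)^{p-2}|z-z'|^2
 \approx\RE(F(z)-F(z'))\overline{(z-z')},\\
 &|F(z)-F(z')|\lesssim(|z|+|z'|)^{p/2-1}|\Phi(z)-\Phi(z')|.
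\end{aligned}
\end{equation}

\begin{proposition}\label{prop:glue}
There exist $C,D>0$, depending only on $d$, with the following
property. Let $L\ge2$ be an integer, $\delta=L^{-D}$,
$\emptyset\ne I\subset\{0,\dots,L\}$, and let $(\Omega_l)_{l\in I}$ be
disjoint measurable subsets of $\R^d$. For $j\in\Z$, let $E_j$ be a
finite dimensional complex subspace of $L^p(\R^d)$, and let
$K_j:L^q(\R^d)\to L^p(\R^d)$ be a compact Hermitian operator. Assume
that for all $j\in\Z$ and $l\in I$:
\begin{itemize}
\item[(H1)] $\|K_j\|\le L$.
\item[(H2)] $\|\1_{\Omega_l}K_j\|\le\delta^2$ if $j\ne l$;
$\|\1_{\Omega_l^c}K_l\|\le\delta^2$; and
$\|\1_{\Omega_l^c}n\|_p\le\delta^2\|n\|_p$ for $n\in E_l$.
\item[(H3)] There is $g_l\perp E_l$ with $\|g_l\|_q=1$ and
$(K_lg_l,g_l)\ge1/L$.
\end{itemize}
Then there exists $b\in L^p(\T\times\R^d)$ such that, with $f=F(b)$:
\begin{itemize}
\item[(i)] $f_j\perp E_j$ and $b_j-K_jf_j\in E_j$ for all $j\in\Z$.
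\item[(ii)] $\|K_jf_j\|_p>\delta$ if and only if $j\in I$.
\item[(iii)] $\|\Phi(b)\|_{L^2_xH^1_\tau}^2
+\sum_j(1+j^2)\|f_j\|_q^2\le L^C$.
\item[(iv)] $\min_\tau|b(\tau,x)|>0$ on a set of positive measure.
\end{itemize}
\end{proposition}

\begin{proof}
The exponent $C$ may change from line to line. It depends only on $d$,
and $D$ is chosen large at the end. We first fix $J\ge L$, and replace
$K_j$ and $E_j$ by zero for $|j|>J$. All the bounds will be
independent of $J$. Let
\[
 Kf=\sum_j(K_jf_j)e^{-ij\tau},\qquad E=\bigoplus_je^{-ij\tau}E_j,
\]
and let $E^\perp\subset L^q(\T\times\R^d)$ be the annihilator of $E$.

\smallbreak\noindent{\bf First step: eliminating the kernel.}
For $h\in L^p$, let $\mathcal Ph$ be the element of $h+E$ of least
$L^p$ norm. Then $F(\mathcal Ph)\in E^\perp$. If $b=\mathcal Ph$ and
$b'=\mathcal Ph'$, we have $(F(b)-F(b'),b-b')=(F(b)-F(b'),h-h')$, so
\eqref{eq:mono} gives
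\begin{equation}\label{eq:lip}
 d_\Phi(b,b')\lesssim\|(|b|+|b'|)^{p/2-1}(h-h')\|_2.
\end{equation}
Therefore the map
\[
 \mathcal T:E^\perp\to E^\perp,\qquad\mathcal Tf=F(\mathcal PKf),
\]
is compact, and Lipschitz on bounded sets. Its fixed points solve the
truncated version of (i).

Let $h$ be a trigonometric polynomial in $\tau$, $b=\mathcal Ph$, and
$[h]^2=\sum(1+j^2)\|h_j\|_p^2$. By Minkowski's inequality,
$\|h\|_{L^p_xH^1_\tau}\le[h]$. Since $\mathcal P$ commutes with
translations in $\tau$, \eqref{eq:lip} yields
$\|\d_\tau\Phi(b)\|_2\lesssim\|b^*\|_p^{p/2-1}[h]$. The
one-dimensional Sobolev inequality gives, for $Y\subset\R^d$,
\begin{equation}\label{eq:sob}
 \|\1_Yb^*\|_p^p\lesssim\|\1_Y\Phi(b)\|_2\|\Phi(b)\|_{L^2_xH^1_\tau}.
\end{equation}
As $\|b\|_p\le\|h\|_p\lesssim[h]$ and $b^*\in L^p$, these two bounds
imply
\begin{equation}\label{eq:reg}
 \|b^*\|_p\lesssim[h],\qquad
 \|\Phi(b)\|_{L^2_xH^1_\tau}\lesssim[h]^{p/2}.
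\end{equation}
We also note that by \eqref{eq:mono} and the inequalities of Minkowski
and H\"older, for $\epsilon\ge0$,
\begin{equation}\label{eq:mink}
 \Big(\sum_j(1+\epsilon^2j^2)\|\1_YF(b)_j\|_q^2\Big)^{1/2}
 \lesssim\|\1_Yb^*\|_p^{p/2-1}
 \big(\|\1_Y\Phi(b)\|_2+\epsilon\|\d_\tau\Phi(b)\|_2\big).
\end{equation}

\smallbreak\noindent{\bf Second step: a bounded flow.}
On $E^\perp$, consider the dual action and the equation
\[
 \mathcal J(f)=\frac1q\|f\|_q^q-\frac12(Kf,f),\qquad
 \dot f=\eta(\mathcal J(f))\,(\mathcal Tf-f),
\]
where $\eta:\R\to[0,1]$ is smooth, vanishes on $]-\infty,-2]$ and
equals one on $[-1,\infty[$. We take initial data in the simplex
\[
 \Gamma=\Big\{\sum_{l\in I}s_lg_le^{-il\tau};\ s_l\ge0,\
 \sum_ls_l\le R\Big\}.
\]
We have $\mathcal J\le R^q$ on $\Gamma$, and by (H3),
$\mathcal J\le R^q-R^2/(2L(L+1))$ on the face $\sum s_l=R$. Fix
$R=L^C$ so that the last quantity is less than $-1$.

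Let $b=\mathcal PKf$ and $\tilde b=F^{-1}(f)$. As $b-Kf\in E$,
\begin{equation}\label{eq:descent}
 -\frac d{dt}\mathcal J(f)=\eta\,(b-\tilde b,F(b)-F(\tilde b))
 \approx\eta\,d_\Phi(b,\tilde b)^2.
\end{equation}
Moreover, by \eqref{eq:mono},
\[
 \Big(\frac2q-1\Big)\|f\|_q^q-2\mathcal J(f)=(f,b-\tilde b)
 \lesssim\|f\|_q^{q/2}d_\Phi(b,\tilde b).
\]
So if $\|f\|_q$ exceeds a large multiple of $R$, then
$d_\Phi^2\gtrsim\|f\|_q^q=\|\Phi(\tilde b)\|_2^2\ge1$. In that case
$\|\mathcal Tf\|_q^q=\|\Phi(b)\|_2^2\lesssim d_\Phi^2$, and
\[
 \|\dot f\|_q\lesssim\eta\,d_\Phi^{2/q}\lesssim\eta\,d_\Phi^2
 \lesssim-\frac d{dt}\mathcal J(f).
\]
The total decrease of $\mathcal J$ along an orbit is at most $R^q+2$.
Hence the orbits starting from $\Gamma$ are global, and
$\|f\|_q\le L^{C_0}$ along them, with $C_0=C_0(d)$.

\smallbreak\noindent{\bf Third step: small modes stay small.}
Introduce the continuous seminorms
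\[
 a_l(f)=\|K_lf_l\|_p\quad(l\in I),\qquad
 a_*(f)^2=\sum_{j\notin I}(1+\delta^2j^2)\|K_jf_j\|_p^2.
\]
We claim that if $f\in E^\perp$, $\|f\|_q\le L^{C_0}$ and
$a_*(f)\le\delta$, then
\begin{equation}\label{eq:inv}
 a_*(\mathcal Tf)\le\frac\delta2,\qquad
 a_l(\mathcal Tf)\le L^Ca_l(f)^{p-1}+\frac\delta4.
\end{equation}
Let $h=Kf$, $b=\mathcal Ph$, and
$h^\flat=\sum_{j\notin I}h_je^{-ij\tau}$. Then $[h]\le L^C$, so
\eqref{eq:reg} applies, and $\|h^\flat\|_{L^p_xL^2_\tau}\le\delta$.
For $l\in I$, let $\beta^l=\mathcal P(h_le^{-il\tau})$. Since
$\mathcal P$ commutes with translations in $\tau$ and with phase
rotations, $\beta^l\in(h_l+E_l)e^{-il\tau}$. Also
$\|\beta^l\|_p\le a_l(f)\le L^C$, so (H2) gives
$\|\1_{\Omega_l^c}\beta^l\|_p\le L^C\delta^2$.

We compare $b$ with $\beta=\sum_{l\in I}\1_{\Omega_l}\beta^l$, whose
modulus does not depend on $\tau$. The function $F(\beta)$ is within
$L^C\delta^2$ of $\sum F(\beta^l)\in E^\perp$ in $L^q$. The function
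$b-\beta-h^\flat$ is within $L^C\delta^2$, in $L^p$, of an element of
$E$ of norm at most $L^C$. Thus
\[
 d_\Phi(b,\beta)^2\lesssim(F(b)-F(\beta),h^\flat)+L^C\delta^2
 \le L^C\delta\,d_\Phi(b,\beta)+L^C\delta^2,
\]
that is,
\begin{equation}\label{eq:close}
 d_\Phi(b,\beta)\le L^C\delta.
\end{equation}
In particular,
$\|\1_{\Omega_l}\Phi(b)\|_2\le a_l(f)^{p/2}+L^C\delta$. As $K_j$ is
Hermitian, the operator bounds in (H2) also hold with the cutoffs on
the right. Since $2/q=1+\gamma$,
\[
 a_l(\mathcal Tf)\le L\|\1_{\Omega_l}\Phi(b)\|_2^{2/q}+L^C\delta^2
 \le L^C\big(a_l(f)^{p-1}+\delta^{1+\gamma}\big).
\]
Next, let $Y$ be the complement of $\bigcup\Omega_l$. By
\eqref{eq:close} and \eqref{eq:sob}, both $\|\1_Y\Phi(b)\|_2$ and
$\|\1_Yb^*\|_p^p$ are at most $L^C\delta$. For $j\notin I$,
\[
 \|K_jF(b)_j\|_p\le L\|\1_YF(b)_j\|_q+(L+1)\delta^2\|F(b)_j\|_q.
\]
Applying \eqref{eq:mink} with $\epsilon=\delta$, on $Y$ and on $\R^d$,
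we get $a_*(\mathcal Tf)\le L^C\delta^{1+\gamma/2}$. This proves
\eqref{eq:inv} for $D$ large.

For a continuous seminorm $a$, the upper right derivative of $a(f)$
along the flow is at most $\eta\,(a(\mathcal Tf)-a(f))$. As $a_*=0$ on
$\Gamma$, the inequality $a_*\le\delta$ persists. Taking $D$ so large
that $L^C\delta^{p-2}\le1/4$, we also see that an orbit which enters
$\{a_l<\delta\}$ never leaves it.

\smallbreak\noindent{\bf Fourth step: a fixed point.}
Let $\mathcal U_l$ be the set of points of $\Gamma$ whose orbit enters
$\{a_l<\delta\}$, and $\mathcal U_\infty$ the set of those whose orbit
enters $\{\mathcal J<-1\}$. These sets are relatively open, and
contain the faces $s_l=0$ and $\sum s_l=R$, respectively. No point
belongs to all of them. Indeed, if $a_*$ and all the $a_l$ are at most
$\delta$, then by the Cauchy--Schwarz inequality
$\|Kf\|_p\lesssim L\delta+\delta^{1/2}$, so
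$\mathcal J(f)\ge-L^C\delta^{1/2}>-1$.

The complements of these $|I|+1$ sets form a closed covering of
$\Gamma$, and each of them misses the corresponding face. By the
Knaster--Kuratowski--Mazurkiewicz lemma, they have a common point.
Along its orbit, $\eta=1$ and $a_l\ge\delta$ for all $l\in I$. By
\eqref{eq:descent} and \eqref{eq:mono}, $\mathcal Tf-f\to0$ along a
sequence of times. Compactness yields a fixed point $f=F(b)$, with
$\|f\|_q\le L^{C_0}$ and $a_*(f)\le\delta\le a_l(f)$. Then
\eqref{eq:inv} improves the last bound to
\begin{equation}\label{eq:on}
 a_l(f)\ge L^{-C}>\delta,\qquad l\in I.
\end{equation}
Property (iii) follows from \eqref{eq:reg} and \eqref{eq:mink}. Let
$\Psi=|\Phi(b)|$, and let $\Psi_0$ be its mean in $\tau$. By
\eqref{eq:close}, \eqref{eq:on} and (H1),
\begin{equation}\label{eq:mean}
 \|\Psi-\Psi_0\|_2\le L^C\delta,\qquad\|\Psi_0\|_2\ge L^{-C}.
\end{equation}

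\smallbreak\noindent{\bf Fifth step: $J\to\infty$.}
By (iii) and \eqref{eq:mono},
\begin{equation}\label{eq:besov}
 \|b(\cdot+s)-b\|_p^p\le L^Cs^2.
\end{equation}
For each $j$, the coefficient $b_j$ stays in a compact subset of
$L^p(\R^d)$, since $K_j$ is compact and $\dim E_j<\infty$. By
\eqref{eq:besov}, the Fej\'er means of $b$ approximate $b$ in $L^p$,
uniformly in $J$. So a subsequence converges in $L^p(\T\times\R^d)$.
The limit satisfies (i)--(iii), \eqref{eq:mean} and \eqref{eq:besov}.
Finally, Sobolev's inequality gives
$\|(\Psi-\Psi_0)^*\|_2\le L^C\delta^{1/2}<\|\Psi_0\|_2$, hence (iv).
\end{proof}

\section{Estimates for the harmonic oscillator}\label{sec:harmo}

Fix $\theta\in[0,2\pi[$; implicit constants may now depend on
$\theta$. Let $k$ be a large integer, $2\le N\le k^{1/4}$, and
$I\subset\{0,\dots,N-1\}$. We look for solutions to \eqref{eq:harmo}
of the form
\begin{equation}\label{eq:ansatz}
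 v(t,x)=A\sum_{j\in\Z}e^{i(m_j\varphi-\nu_jt)}b_j(x).
\end{equation}
In \S\ref{sec:spheres}, $m_j=0$. In \S\ref{sec:rings}, $d\ge2$ and
$\varphi$ is the polar angle of $(x_1,x_2)$. In both cases, we prove:
\begin{equation}\label{eq:goal}
\begin{aligned}
 &\text{(H1) and (H3) hold for some $L\approx N^2$, independent of $I$;}\\
 &\text{(H2) holds with $O(N^2k^{-\gamma/20})$ in place of $\delta^2$.}
\end{aligned}
\end{equation}

\subsection{The case $\theta\ne0$ or $d=1$}\label{sec:spheres}
Here the resolvent at frequency $\nu>0$ is concentrated near the
turning sphere $|x|^2=2\nu$. Let
\[
 Z(\nu,\rho)=\big\{x;\ \big||x|^2/2-\nu\big|\ge\rho\big\},
\]
and let $\Pi_\lambda$ be the spectral projector of $H$ for the
eigenvalue $\lambda\in d/2+\N$. We use the bounds of Koch and Tataru
\cite[Theorem~3]{KT}. At our exponent $p$, and after summation over
dyadic annuli, they state that
\begin{equation}\label{eq:KT}
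 \|\Pi_\lambda\|_{L^2\to L^p}\lesssim\lambda^{-\gamma/6},\qquad
 \|\1_{Z(\lambda,\rho)}\Pi_\lambda\|_{L^2\to L^p}
 \lesssim\lambda^{-\gamma/6}(\rho\lambda^{-1/3})^{-\gamma/8}.
\end{equation}

We work with even functions, on which $H$ has spectrum $d/2+2\N$. For
$\nu\in d/2-\theta/\pi+2\Z$, let $R_\nu$ be the inverse of $\nu-H$ on
the orthogonal complement of its kernel, extended by zero on the
kernel. It maps $L^q\subset\Sigma^*$ to $\Sigma$, so it is compact
from $L^q$ to $L^p$.

\begin{lemma}\label{lem:res}
For such $\nu$, with $|\nu|$ large,
\[
 \|R_\nu\|\lesssim|\nu|^{-\gamma/3},\qquad
 \|\1_{Z(\nu,|\nu|^{3/4})}R_\nu\|\lesssim|\nu|^{-\gamma/3-\gamma/20}.
\]
If $\nu>0$, there is an even $g\ne0$, orthogonal to $\ker(\nu-H)$,
such that $\kappa(R_\nu g,g)\gtrsim\nu^{-\gamma/3}\|g\|_q^2$.
\end{lemma}
\begin{proof}
On even functions, $e^{i\pi(\nu-H)}=e^{-i\theta}$, and
\[
 R_\nu=\int_0^\pi\zeta(t)e^{it(\nu-H)}dt,\qquad
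 \zeta(t)=\begin{cases}i/(e^{-i\theta}-1)&\text{if }\theta\ne0,\\
 i(t/\pi-1/2)&\text{if }\theta=0.\end{cases}
\]
We split this integral dyadically near $0$ and $\pi$, as is done for
$\Pi_\lambda$ in \cite{JLR}. Then $R_\nu$ is a sum, over
$s\in2^{-\N}$, of one operator of the form
\[
 T_s=\int\chi_s(t)e^{it(\nu-H)}dt,\qquad
 \operatorname{supp}\chi_s\subset[s/2,2s],\quad
 |\chi_s^{(n)}|\le C_ns^{-n},
\]
and of the adjoint of another one. The kernel of $T_s$ is symmetric,
so it suffices to estimate $T_s$. By Mehler's formula, this kernel is
$\int\chi_s(t)(2i\pi\sin t)^{-d/2}e^{i\phi(t)}dt$, where
\[
 -\phi'(t)=\frac{|x|^2+|y|^2}4-\nu
 +\frac18\Big(|x-y|^2\cot^2\frac t2+|x+y|^2\tan^2\frac t2\Big).
\]
The kernel is $O(s^{1-d/2})$, and $\|T_s\|_{L^2\to L^2}\lesssim s$.
Moreover, $\phi'$ has at most two intervals of monotonicity. So if
$|\phi'|\ge\mu$ for $x,y\in Y$ and $t\in[s/2,2s]$, van der Corput's
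lemma bounds the kernel by $Cs^{-d/2}/\mu$ on $Y\times Y$.
Interpolation gives
\begin{equation}\label{eq:T1}
 \|T_s\|\lesssim s^\gamma,\qquad\|\1_YT_s\1_Y\|\lesssim\mu^{-\gamma}.
\end{equation}
If $\nu<0$, we take $Y=\R^d$ and $\mu=|\nu|$. Then
$\|R_\nu\|\lesssim|\nu|^{-\gamma}\log|\nu|$, which is enough.

Let $\nu>0$. For $s\ge\nu^{-1/2}$ and $1\le\rho\le\nu$, we have
\begin{equation}\label{eq:T2}
 \|\1_{Z(\nu,\rho)}T_s\|\lesssim\nu^{-\gamma/3}
 \big((\rho\nu^{-1/3})^{-\gamma/8}+(s\rho)^{-1}\big).
\end{equation}
To see this, write $T_s=\sum c_\lambda\Pi_\lambda$, with
$|c_\lambda|\lesssim s(1+s|\nu-\lambda|)^{-3}$, and use \eqref{eq:KT}
and its dual. The terms with $|\lambda-\nu|\le\rho/2$ give the first
contribution. The other terms with $\lambda\ge\nu/2$ give the second
one. Those with $\lambda<\nu/2$ add up to
$O((s\nu)^{-2})=O(\nu^{-1/2}(s\rho)^{-1})$.

Take $\rho=\nu^{3/4}$ in \eqref{eq:T2}, and use \eqref{eq:T1} for
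$s<\nu^{-1/2}$. Since $5/96>1/20$, summation in $s$ gives the second
bound of the lemma.

For the first bound, the terms $s\le\nu^{-1/3}$ are handled by
\eqref{eq:T1}. If $s>\nu^{-1/3}$, take $\rho=c_1\nu s^2$ and
$Y=Z(\nu,\rho)^c$. The last term in $-\phi'$ is at least
$c_2s^2(|x|^2+|y|^2)$, with $c_2>0$ absolute. Hence
$-\phi'\gtrsim\nu s^2$ on $Y\times Y$ if $c_1$ is small. From
\eqref{eq:T1}, \eqref{eq:T2} and the symmetry of the kernel,
\[
 \|T_s\|\lesssim\nu^{-\gamma/3}(\nu s^3)^{-\gamma/12},
\]
and these terms add up to $O(\nu^{-\gamma/3})$.

Finally, choose $\psi\in C_c^\infty(\R^d)$ with
$\kappa((\frac12\Delta-\sqrt2\,y_1)\psi,\psi)>0$; a suitable translate
of any nonzero function will do. Let $w$ be the even part of
$\psi(y)$, where $y=\nu^{1/6}(x-\sqrt{2\nu}\,e_1)$, and let
$g=(\nu-H)w$. Since
\[
 \nu-H=\nu^{1/3}\Big(\frac12\Delta_y-\sqrt2\,y_1
 -\frac12\nu^{-2/3}|y|^2\Big),
\]
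we have $\kappa(R_\nu g,g)=\kappa(w,g)\gtrsim\nu^{1/3-d/6}$ and
$\|g\|_q^2\lesssim\nu^{2/3-d/(3q)}$. The ratio is
$\gtrsim\nu^{-\gamma/3}$.
\end{proof}

We now set
\begin{gather*}
 \nu_j=\frac d2-\frac\theta\pi+(4j+2)k,\qquad A^{p-2}=k^{\gamma/3},\\
 K_j=\kappa A^{p-2}R_{\nu_j},\qquad\Omega_l=Z(\nu_l,k)^c,
\end{gather*}
and let $E_j$ be the kernel of $\nu_j-H$ on even functions. Then
\eqref{eq:ansatz} reads $v=Ae^{-i\nu_0t}b(4kt,x)$. We have
$|\nu_j|\gtrsim k$ for all $j$. As $N\le k^{1/4}$, for $l\in I$,
\[
 \Omega_l^c\subset Z(\nu_l,\nu_l^{3/4}),\qquad
 \Omega_l\subset Z(\nu_j,3k|j-l|)\subset Z(\nu_j,|\nu_j|^{3/4})
 \quad(j\ne l).
\]
So Lemma~\ref{lem:res} gives \eqref{eq:goal}, except for the condition
on $E_l$. If $\theta\ne0$, then $E_l=\{0\}$. If $\theta=0$ and $d=1$,
then $E_l$ is spanned by the normalized Hermite function $h_\lambda$
with eigenvalue $\lambda=\nu_l$. The condition follows from
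\eqref{eq:KT} and from $\|h_\lambda\|_6\approx\lambda^{-1/9}$
\cite[Lemma~1.5.2]{Th}.

\subsection{The case $\theta=0$ and $d\ge2$}\label{sec:rings}
The even eigenfunctions are no longer all concentrated near the
turning sphere, so we use large angular momenta instead. Write
$x=(r\cos\varphi,r\sin\varphi,z)$, with $z\in\R^{d-2}$. We work with
functions on $\R^d$ which depend only on $(r,z)$ and are even in $z$.
Set
\[
 m_j=(2j+1)k,\qquad\nu_j=\frac d2+m_j+2(N-j),\qquad
 A^{p-2}=k^{\gamma/2}.
\]
Then \eqref{eq:ansatz} reads
$v=Ae^{i(k\varphi-\nu_0t)}b((2k-2)t-2k\varphi,r,z)$. The operator
$H_j=e^{-im_j\varphi}He^{im_j\varphi}$ has spectrum $|m_j|+d/2+2\N$,
and
\[
 H_j=|m_j|-\frac12\Delta+V_j,\qquad
 2V_j=\Big(r-\frac{|m_j|}r\Big)^2+|z|^2\ge(r-|m_j|^{1/2})^2+|z|^2.
\]
Let $E_j=\ker(\nu_j-H_j)$, which is trivial unless $0\le j\le N$. Let
$R_j$ be the inverse of $\nu_j-H_j$ on the orthogonal complement of
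$E_j$, extended by zero on $E_j$. Set
\[
 K_j=\kappa A^{p-2}R_j,\qquad
 \Omega_l=\{|r-m_l^{1/2}|\le k^{1/4}\}.
\]
As before, $K_j$ is compact from $L^q$ to $L^p$.

The number $\mu_j=\nu_j-|m_j|$ is at most $d/2+2N$, and at most $-k$
if $j<0$. The quadratic form of $H_j-\nu_j+1+\max(\mu_j,0)$ is
\[
 Q_j(w)=\int\Big(\frac12|\nabla w|^2+W_j|w|^2\Big)dx,\qquad
 W_j=1+V_j+\max(-\mu_j,0).
\]
The spectrum of $H_j-\nu_j$ lies in $2\Z$. Hence $R_j$ maps the dual
of the form domain to the form domain, with norm $O(N)$.

Cut $\R^d$ into the cylinder $r\le\sqrt k/2$ and cells
$\mathcal C=\{r_0\le r\le r_0+1\}$, with $r_0\ge\sqrt k/2$. On a cell,
the Gagliardo--Nirenberg inequality in the variables $(r,z)$ implies
\[
 \|w\|_{L^p(\mathcal C)}^2\lesssim r_0^{-\gamma}
 \|w\|_{L^2(\mathcal C)}^{2\gamma}\|w\|_{H^1(\mathcal C)}^{2-2\gamma}.
\]
The factor $r_0^{-\gamma}$ comes from the measure $r\,dr\,dz$. On the
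cylinder, the same inequality holds without this factor, and
$W_j\gtrsim k$. Summing, we get
\begin{equation}\label{eq:ring}
 \|w\|_p^2\lesssim k^{-\gamma/2}Q_j(w),\qquad
 \|\1_Yw\|_p^2\lesssim k^{-\gamma}Q_j(w),
\end{equation}
provided that $W_j\gtrsim k^{1/2}$ on the cells which meet $Y$. This
is the case for $Y=\Omega_l^c$ and $j=l$. It is also the case for
$Y=\Omega_l$ and $j\ne l$: either $j<0$, or
$|m_j^{1/2}-m_l^{1/2}|\gtrsim(k/N)^{1/2}\ge k^{3/8}$. The latter bound
also shows that the $\Omega_l$ are disjoint. By \eqref{eq:ring} and
duality,
\[
 \|K_j\|\lesssim N,\qquad\|\1_YK_j\|\lesssim Nk^{-\gamma/4}.
\]

Now let $0\le j\le N$, and let $n$ be an eigenfunction of $H_j$ with
eigenvalue in $[\nu_j-2,\nu_j+2]$. Then $Q_j(n)\lesssim N\|n\|_2^2$.
Since $\int W_j^{-(d+2)/2}dx\lesssim m_j^{1/2}$, H\"older's inequality
gives $\|n\|_q^2\lesssim m_j^{\gamma/2}Q_j(n)$. Using also
$\|n\|_2^2\le\|n\|_p\|n\|_q$, we obtain
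\begin{equation}\label{eq:eigen}
 \|n\|_q\lesssim Nk^{\gamma/4}\|n\|_2,\qquad
 \|n\|_2\lesssim Nk^{\gamma/4}\|n\|_p.
\end{equation}
For $n\in E_l$, \eqref{eq:ring} and \eqref{eq:eigen} give
$\|\1_{\Omega_l^c}n\|_p\lesssim N^{3/2}k^{-\gamma/4}\|n\|_p$. Finally,
$\nu_l-2\kappa$ is an eigenvalue of $H_l$, because $l\le N-1$. A
corresponding eigenfunction satisfies
$(K_ln,n)=\frac12k^{\gamma/2}\|n\|_2^2\gtrsim N^{-2}\|n\|_q^2$. This
proves \eqref{eq:goal}.

\section{End of the proof of Theorem~\ref{theo:many}}\label{sec:end}

Take $N=\lfloor k^{c_0}\rfloor$, with $c_0=c_0(d)>0$ small. By
\eqref{eq:goal}, Proposition~\ref{prop:glue} applies for large $k$ to
every nonempty $I\subset\{0,\dots,N-1\}$, with the same $L$ and
$\delta$. Let $v$ be given by \eqref{eq:ansatz}. Then
$v\in L^p_{\rm loc}(\R;L^p)$, and
\[
 F(v)=A^{p-1}\sum_je^{i(m_j\varphi-\nu_jt)}f_j.
\]
By (i), the functions $v_j=Ae^{im_j\varphi}b_j$ belong to $\Sigma$,
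and
\begin{equation}\label{eq:modes}
 (\nu_j-H)v_j=\kappa A^{p-1}e^{im_j\varphi}f_j.
\end{equation}
So $v$ solves \eqref{eq:harmo} in the sense of distributions. Each
term of \eqref{eq:ansatz} satisfies \eqref{eq:per}.

\begin{lemma}
We have $v\in C(\R;\Sigma)$ and $\|v(t)\|_2^2\le k^C$, with $C=C(d)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:sums}
 \sum_j\|b_j\|_2^2\le k^C,\qquad\sum_j|j|\,\|b_j\|_2^2<\infty.
\end{equation}
Write $b_j=K_jf_j+n_j$, with $n_j\in E_j$. The norm of $K_j$ from
$L^q$ to $L^2$ is at most $k^C$, uniformly in $j$. This follows from
$\|\Pi_\lambda\|_{L^q\to L^2}\lesssim1$ in \S\ref{sec:spheres}, and
from \eqref{eq:ring} in \S\ref{sec:rings}. By (iii),
\[
 \sum_j(1+j^2)\|K_jf_j\|_2^2\le k^C.
\]
This proves \eqref{eq:sums} if $\theta\ne0$. If $\theta=0$ and
$d\ge2$, only $n_0,\dots,n_N$ can be nonzero, and we conclude with
\eqref{eq:eigen}.

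Let $\theta=0$ and $d=1$, so that $p=6$, $n_j=c_jh_{\nu_j}$ for
$j\ge0$, and $n_j=0$ for $j<0$. Since $\|xh_\lambda\|_2^2=\lambda$, at
least half of the mass of $h_\lambda$ lies in $x^2\le2\lambda$. By
\eqref{eq:besov} with $s=1/J$ and H\"older's inequality, for $J\ge1$,
\[
 \sum_{J\le j<2J}\|b_j\|^2_{L^2(x^2\le2\nu_{2J})}
 \le L^C(kJ)^{1/3}J^{-2/3}.
\]
Likewise $|c_0|\le k^C$. Summing over dyadic $J$ gives
$\sum|c_j|^2\le k^C$, hence the first bound in \eqref{eq:sums}.

By (iv), $|b|$ is bounded away from zero on $\T\times Y$, for some
bounded set $Y$ of positive measure. Then (iii) gives
$\d_\tau b\in L^2(\T\times Y)$, and therefore
$\sum j^2|c_j|^2\|h_{\nu_j}\|^2_{L^2(Y)}<\infty$. The even Hermite
functions satisfy
\[
 \lambda^{1/4}h_\lambda(x)=\pm(2/\pi^2)^{1/4}\cos(\sqrt{2\lambda}\,x)+o(1)
\]
locally uniformly as $\lambda\to\infty$ \cite[\S8.22]{Sz}. By the
Riemann--Lebesgue lemma,
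$\|h_\lambda\|^2_{L^2(Y)}\gtrsim|Y|\lambda^{-1/2}$ for large
$\lambda$. So $\sum j^{3/2}|c_j|^2<\infty$, and \eqref{eq:sums} is
proved.

Taking the scalar product of \eqref{eq:modes} with $v_j$, we find
\[
 (Hv_j,v_j)\le|\nu_j|\|v_j\|_2^2+A^p\|f_j\|_q\|b\|_p.
\]
This is summable, so $v\in L^2_{\rm loc}(\R;\Sigma)$. As
$F(v)\in L^q_{\rm loc}(\R;L^q)$, Duhamel's formula and Strichartz
estimates show that $v\in C(\R;L^2)$. Pick $t_0$ with
$v(t_0)\in\Sigma$. Solutions are unique in $C_tL^2\cap L^p_{t,x}$, and
$\Sigma$ regularity persists as long as the $L^p_{t,x}$ norm is finite
(see \cite{Caz} and \cite[\S4]{Ca}). Hence $v\in C(\R;\Sigma)$. Its
mass is conserved, and equals $A^2\sum\|b_j\|_2^2$ by Parseval's
formula.
\end{proof}

By \S\ref{sec:reduc}, each set $I$ gives a solution to \eqref{eq:nls}
which scatters in $\Sigma$, with $u_+=e^{i\theta}u_-$ and mass at most
$k^C$. The solution $v$ is centered, since $|v|$ is even in $x$ and
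has time period $\pi/(2k)$ or $\pi/(k-1)$.

The component of $v_j$ orthogonal to $\ker(H-\nu_j)$ is
$Ae^{im_j\varphi}K_jf_j$. Its $L^p$ norm is unchanged by the
transformations of Lemma~\ref{lem:similar}. By (ii), these norms
determine $I$, so different sets $I$ give solutions which are not
similar. If $|I|\ge2$, then $v$ has at least two time frequencies. By
Lemma~\ref{lem:similar} again, $u$ is not similar to a self-similar
solution.

We have found $2^N-N-1$ solutions as in Theorem~\ref{theo:many}, of
mass at most $k^C$, with $N=\lfloor k^{c_0}\rfloor$. It remains to
take $k=\lfloor M^{1/C}\rfloor$ and $0<c<c_0/C$.

\end{document}
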